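\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathscr J}
\newcommand{\HH}{\mathscr H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Leaf closures in dimension three]
{Leaf closures of the Jouanolou foliation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

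\begin{abstract}
We prove that the Jouanolou foliation by curves on $\PP^3$ has no
exceptional minimal set when its degree $d$ is sufficiently large.
Apart from $d^2+1$ invariant lines, each of its leaves accumulates at
all $d^3+d^2+d+1$ singularities, and the closures of these leaves
contain a common leaf closure. For every nearby foliation there is
again no exceptional minimal set, and each nonalgebraic leaf
accumulates at all singularities. The proof passes to the limit of
infinite degree, where the equation becomes the hypercycle with four
species in complex time.
\end{abstract}

\maketitle

\section{Introduction}

We consider the accumulation of leaves at singular points for a
foliation by curves in dimension three. An \emph{exceptional minimal
set} of a foliation by curves on $\PP^n$ is a nonempty compact union of
leaves which avoids the singularities and is minimal with these
properties. Such a set exists precisely when some leaf closure contains
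no singularity. Camacho, Lins Neto and Sad asked whether this can happen
\cite{CLS}; see also \cite{DS}. Loray and Rebelo constructed, in every
dimension, open sets of foliations with all leaves dense \cite{LR}.
Their construction does not decide the question for a given polynomial
equation.

The classical test case is the foliation of Jouanolou \cite{Jouanolou}.
On $\PP^2$, Camacho and de Figueiredo excluded exceptional minimal sets
in degrees two to five with the aid of a computer \cite{CF}. Corr\^ea
and Reis did so in all degrees \cite{CR}. Building on the structural
stability theorems of \cite{AD,G1}, Gehlawat showed that every regular
leaf accumulates at every singularity \cite{G2}. These proofs are
specific to the plane. The angular contraction of \cite{CR} relies on
the median of three numbers, and \cite{G2} uses the fact that the
complement of a leaf closure is Stein.

We treat the Jouanolou foliation $\J_d$ on $\PP^3$, induced by
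\[
 J_d=\sum_{j\in\Z/4\Z}z_{j-1}^d\frac{\partial}{\partial z_j},
 \qquad d\geq2.
\]
It has $N=d^3+d^2+d+1$ singularities. They are distributed equally among
the invariant lines
\[
 D_\alpha=\{z_3=\alpha z_1,\ z_4=\alpha^dz_2\},
 \qquad \alpha^{d^2+1}=1;
\]
see \cite{LS} for the algebraic solutions of Jouanolou foliations. To
our knowledge, it was not known in any degree $d\geq2$ whether every
other leaf approaches a singular point. The following theorem is proved
in Section~\ref{sec:count}.

\begin{theorem}\label{thm:main}
There is an integer $d_0$ with the following property. For every
$d\geq d_0$, there is a regular leaf $S$ of $\J_d$, contained in none of
the lines $D_\alpha$, such that
\[
 \Sing(\J_d)\subset\overline S\subset\overline L
\]
for every regular leaf $L$ contained in none of these lines. In
particular, $\J_d$ has no exceptional minimal set.
\end{theorem}

The integer $d_0$ comes from a compactness argument and is not computed.
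The small degrees remain open, as does the problem for arbitrary
foliations on $\PP^3$. Write $\Fol(\PP^3,d)$ for the space of foliations
by curves of degree $d$, with its analytic topology.

\begin{corollary}\label{cor:open}
For $d\geq d_0$, there is a neighbourhood $\mathcal V_d$ of $\J_d$ in
$\Fol(\PP^3,d)$ in which no foliation has an exceptional minimal set.
If $\mathcal F\in\mathcal V_d$, the closure of each regular leaf of
$\mathcal F$ either contains $\Sing(\mathcal F)$ or is an algebraic
curve.
\end{corollary}

By the theorem of Lins Neto and Soares \cite{LS}, a generic foliation of
degree $d\geq2$ has no invariant algebraic curve. For a generic member
of $\mathcal V_d$, therefore, every regular leaf accumulates at every
singularity.

Our starting point is a monomial covering which transforms $J_d$ into
\[
 u_j'=u_j(u_{j-1}-\eps u_j),\qquad \eps=1/d.
\]
Changes of variables of this kind are familiar from the algebraic study
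of Jouanolou's equation \cite{MMNS}. For $\eps=0$ and positive $u_j$,
the projectivised system is the hypercycle of Eigen and Schuster; see
\cite[Chapter~12]{HS}. With four species, its positive orbits converge
to an equilibrium \cite{SSW}. With five or more, the equilibrium is
unstable and there is a stable periodic orbit \cite{HMS}. Three is thus
the largest dimension in which this convergence is available.

The proof proceeds in three stages. First, we construct an attracting
domain which does not depend on $\eps$. Two eigenvalues of the
singularity become imaginary at $\eps=0$, so the attraction comes from a
term of order four. Second, we follow leaves of the limiting equation
along a cycle of four coordinate lines. Each passage from one line to
the next contracts the arguments of the coordinates. A leaf starting
close enough to the cycle therefore approaches the positive real locus
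and then enters the attracting domain. Third, we show that a limit of
leaves as $\eps\to0$ contains points arbitrarily close to the cycle.
This uses the maximum principle, together with a drift of size $\eps$
which is absent from the limiting equation. Changing a logarithm in the
second stage changes the singularity reached by a generator of the
symmetry group. This yields all $N$ singularities.

\section{Singularities, symmetries and the limiting equation}

Indices are read modulo four. Let $T\subset\PP^3$ be the complement of
the coordinate planes, and let $\partial T$ be their union. Under
coordinatewise multiplication, $T$ is a group with identity
$\one=[1:1:1:1]$. Its universal covering is
\[
 \exp:E=\C^4/\C(1,1,1,1)\longrightarrow T.
\]
The kernel is $2\pi\ii\Lambda$, where $\Lambda$ is generated by the
classes $e_j$ of the standard basis vectors. We denote by $\sigma$ the
cyclic shift, $\sigma e_j=e_{j+1}$, on both $E$ and $\PP^3$. Closures of
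subsets of $T$ are taken in $\PP^3$.

For $0\leq\eps<1$, let $H_\eps$ be the homogeneous vector field
\begin{equation}\label{eq:H}
 u_j'=u_j(u_{j-1}-\eps u_j).
\end{equation}
It commutes with $\sigma$ and defines a foliation $\HH_\eps$ on $T$. We
write $\widetilde\HH_\eps$ for its lift to $E$. Since $\sigma-\eps$ is
invertible, $\one$ is the only singularity of $\HH_\eps$. The curve
\[
 \ell=\{u_1=u_3,\ u_2=u_4\}\cap T
\]
is invariant, and $\ell\setminus\{\one\}$ is a leaf. In the chart
$x_j=u_j/u_1$, with $x_1=1$, a generator is
\begin{equation}\label{eq:chart}
 x_j'=x_j\bigl(x_{j-1}-x_4+\eps(1-x_j)\bigr),\qquad j=2,3,4.
\end{equation}

\begin{lemma}\label{lem:cover}
The homomorphism $\pi_d:T\to T$ given by $u_j=z_{j-1}^d/z_j$ is a
covering, and $\J_d|_T=\pi_d^*\HH_{1/d}$. Its kernel $G$ equals
$\Sing(\J_d)$ and is cyclic of order $N$. Let $q:E\to T$ be the covering
homomorphism with $\pi_d\circ q=\exp$. Then each $q(2\pi\ii e_j)$
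generates $G$. Moreover, $\pi_d^{-1}(\ell)=T\cap\bigcup_\alpha D_\alpha$.
\end{lemma}

\begin{proof}
The map $\pi_d$ lifts to the invertible linear map $d\sigma-1$ on $E$.
Along $J_d$, the logarithmic derivative of $u_j$ is $du_{j-1}-u_j$.
Rescaling time gives \eqref{eq:H}. If $J_d(z)=\lambda z$ and $z_j=0$,
then $z_{j-1}=0$, and so $z=0$. The singularities thus lie in $T$ and
form $\pi_d^{-1}(\one)$. Identifying $e_j$ with $\sigma^j$, we have
\[
 G\simeq\Lambda/(d\sigma-1)\Lambda
 \simeq\Z[\sigma]/(1+\sigma+\sigma^2+\sigma^3,\ d\sigma-1)
 \simeq\Z/N\Z.
\]
Here $\sigma^j$ is a unit, hence an additive generator. Finally, put
$\alpha=z_3/z_1$ and $\beta=z_4/z_2$. The equations of $\ell$ become
$\alpha\beta^d=1$ and $\beta=\alpha^d$.
\end{proof}

In particular, $G$ acts by symmetries of $\J_d$, and each $D_\alpha$
contains a singularity. No regular leaf of $\J_d$ lies in a coordinate
plane, because $z_j\equiv0$ along a solution forces $z_{j-1}\equiv0$.
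Each regular leaf therefore meets $T$ in a single leaf of $\J_d|_T$.

A subset of $\PP^3$ is \emph{$H_\eps$-invariant} if it contains the
projection of every solution of \eqref{eq:H} which starts in it,
continued along any path in complex time. The sets $T$ and $\partial T$
are invariant. By continuous dependence on initial conditions and
parameters, closures of invariant sets are invariant. For the same
reason, if $\eps_n\to0$, a Hausdorff limit of closed
$H_{\eps_n}$-invariant sets is $H_0$-invariant.

A point of $\partial T$ is \emph{stationary} if $H_0$ vanishes there,
and \emph{moving} otherwise. The stationary points form the two lines
$\{u_2=u_4=0\}$ and $\{u_1=u_3=0\}$. At a moving point, two or three
consecutive coordinates are nonzero. After a shift and a rescaling, the
solution through it is the entire curve
\begin{equation}\label{eq:boundary}
 u(t)=(1,x,\gamma e^x,0),\qquad x=x_0e^t,
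 \qquad x_0\in\C^*,\quad\gamma\in\C.
\end{equation}

We use the maximum principle on invariant sets in the following standard
form; compare \cite{CLS} and \cite[Section~2]{CR}.

\begin{lemma}\label{lem:max}
Let $K\subset\PP^3$ be closed and $H_\eps$-invariant. Let $U$ be a
bounded open subset of an affine chart, with $\one\notin\overline U$ and
$K\cap\overline U\cap T\ne\varnothing$. Let $f$ be a Laurent monomial in
the affine coordinates which tends to zero along every sequence in
$K\cap\overline U\cap T$ approaching $\partial T$. Then $|f|$ attains
its maximum over $K\cap\overline U\cap T$ at a point of $\partial U$.
\end{lemma}

\begin{proof}
The maximum is attained on a nonempty compact set $K'\subset T$. If a
point of $K'$ lies in $U$, then $f$ is constant on a small plaque through
it, and this plaque lies in $K'$. The squared Euclidean norm is strictly
subharmonic on plaques. Its maximum over $K'$ must therefore occur on
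$\partial U$.
\end{proof}

\section{An attracting domain independent of the degree}

For $v\in E$, put
\[
 X=\frac{v_1-v_3}{2},\qquad Y=\frac{v_2-v_4}{2},\qquad
 Z=\frac{v_1-v_2+v_3-v_4}{2}.
\]
These are linear coordinates on $E$. Their real locus $E_\R$ covers the
points with positive homogeneous coordinates. With the normalisation
$\sum v_j=0$, equation \eqref{eq:H} gives the generator
\begin{equation}\label{eq:XYZ}
\begin{aligned}
 X'&=-e^{-Z/2}\sinh Y-\eps e^{Z/2}\sinh X,\\
 Y'&=e^{Z/2}\sinh X-\eps e^{-Z/2}\sinh Y,\\
 Z'&=(1+\eps)\bigl(e^{-Z/2}\cosh Y-e^{Z/2}\cosh X\bigr)
\end{aligned}
\end{equation}
of $\widetilde\HH_\eps$. Near the origin, $\ell$ corresponds to
$\{X=Y=0\}$. The linear part is diagonal in $\zeta_\pm=X\pm\ii Y$ and
$Z$, with eigenvalues
\begin{equation}\label{eq:eigen}
 \lambda_\pm=-\eps\pm\ii,\qquad\lambda_0=-(1+\eps).
\end{equation}

As in \cite{CR}, we obtain real curves converging to the singularity by
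multiplying the field by a variable complex factor. Here the factor is
chosen to keep $|\zeta_+/\zeta_-|$ constant.

\begin{proposition}\label{prop:petal}
There are an open set $\Pi\subset E$ and a number $\eps_1>0$ with the
following properties.
\begin{enumerate}
\item For $0\leq\eps\leq\eps_1$, every point of $\Pi$ is regular for
$\widetilde\HH_\eps$, and its leaf contains a real curve in $\Pi$
converging to the origin. On $\Pi$ we have
$\frac12<|\zeta_+/\zeta_-|<2$ and $Z=O(|\zeta_+|^2)$.
\item The leaf of $\widetilde\HH_0$ through any point of $E_\R$ with
$(X,Y)\ne(0,0)$ meets $\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s=|X|+|Y|$, $\rho=X^2+Y^2$ and $\zeta=\zeta_+/\zeta_-$. Define
\[
 Q=\frac{Y^2-X^2-4XY}{10},\qquad W=Z-Q,\qquad
 h=\rho-\frac{X^2Y^2}{15}-\frac{XY(X^2-Y^2)}{10}.
\]
For the rotation field $\mathcal L=-Y\partial_X+X\partial_Y$, direct
calculation gives
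\[
 \mathcal LQ=-Q+\frac{Y^2-X^2}{2},\qquad
 \mathcal Lh+2QXY+\frac{X^3Y-XY^3}{3}=-\frac{\rho^2}{10}.
\]
The first identity shows that, near the origin,
\begin{equation}\label{eq:W}
 W'=-W+O\bigl(\eps|Z|+\eps s^2+|Z|^3+|Z|s^2+s^4\bigr).
\end{equation}

Fix a small $s_0>0$, and consider the region where $0<s\leq s_0$,
$\frac12\leq|\zeta|\leq2$ and $|W|\leq|h|$. There $|h|$ is comparable to
$s^2$ and $Z=O(s^2)$. Consequently,
\begin{align*}
 X'&=-Y-\eps X+\tfrac12ZY-\tfrac16Y^3+O(s^5+\eps s^3),\\
 Y'&=X-\eps Y+\tfrac12ZX+\tfrac16X^3+O(s^5+\eps s^3).
\end{align*}
Using the second identity, we obtain
\[
 h'=-2\eps h-\frac{h^2}{10}+2WXY+O(s^6+\eps s^4),
 \qquad\frac{\zeta'}{\zeta}=2\ii+O(s^2).
\]
Multiply \eqref{eq:XYZ} by $2\ii\zeta/\zeta'=1+O(|h|)$, and denote
differentiation in real time along the new field by a dot. Then
$|\zeta|$ is constant, and
\[
 \Bigl(\frac1h\Bigr)^{\!\boldsymbol\cdot}
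 =\frac{2\eps}{h}+\frac1{10}+O\Bigl(\Bigl|\frac Wh\Bigr|+|h|+\eps\Bigr),
 \qquad
 \Bigl(\frac Wh\Bigr)^{\!\boldsymbol\cdot}=-\frac Wh+O(|h|+\eps).
\]
Set
\[
 \Pi=\bigl\{0<s<s_0,\ \tfrac12<|\zeta|<2,\ |W|<\kappa|h|,\
 \re(1/h)>R_0\bigr\}.
\]
Choose first $\kappa<1$ small, and then $R_0$ large and $\eps_1$ small.
On $\Pi$ we then have $s<s_0/2$, and $\re(1/h)$ increases at rate at
least $1/20$. Also, $|W/h|$ decreases whenever it equals $\kappa$. The
first equation prevents $1/h$ from becoming infinite in finite time.
Positive orbits therefore remain in $\Pi$ for all time and satisfy
$h\to0$. This proves (1).

For (2), take $\eps=0$. We recall the convergence argument of
\cite{SSW} in these coordinates. The function
\[
 P=2e^{Z/2}\cosh X+2e^{-Z/2}\cosh Y
\]
is proper on $E_\R$ and satisfies $P'=-(Z')^2$. Along an orbit in a
positive limit set, $P$ and $Z$ are thus constant. Since $Z'=0$, the two
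summands of $P$ are equal, so $X$ and $Y$ are constant too. By
\eqref{eq:XYZ}, this orbit is the origin. Hence every real orbit
converges to the origin.

If $(X,Y)\ne(0,0)$ initially, this remains true at all times. Then
$|\zeta|=1$, and $h\sim\rho$ tends to zero through positive values.
Moreover, $\rho'=o(\rho)$, so \eqref{eq:W} gives
\[
 (W/\rho)'=-W/\rho+o(1+|W/\rho|).
\]
It follows that $W/\rho\to0$, and the orbit enters $\Pi$.
\end{proof}

\section{Entry along the coordinate lines}

Throughout this section, $\eps=0$. Our aim is the following criterion.

\begin{proposition}\label{prop:entry}
Let $A\subset\PP^3$ be $H_0$-invariant, with $A=\overline{A\cap T}$.
Suppose that $A$ contains a moving point of $\partial T$. Then there are
$v\in E$ and an index $j$ such that $\exp v\in A$ and the leaves of
$\widetilde\HH_0$ through $v$ and $v+2\pi\ii e_j$ both meet $\Pi$.
\end{proposition}

We work on the transversal $\{u_1=u_2\}$ near $[1:1:0:0]$, and on its
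cyclic shifts. Put
\[
 v(\xi,\eta)=(0,0,-\xi,-\eta)\in E.
\]
Call the pair $(\xi,\eta)$ \emph{admissible} if
$\re\eta\leq\re\xi\leq e^{2\re\eta}$.

\subsection{Passage from one line to the next}

For $R>0$, let $\Omega_R\subset\C^2$ be defined by
\[
 \re\eta>R,\qquad R<\re\xi<e^{3\re\eta},\qquad|\im\xi|,\ |\im\eta|<12.
\]

\begin{lemma}\label{lem:step}
For large $R$, there is a holomorphic map
$(\xi,\eta)\mapsto(\widehat\xi,\widehat\eta)$ on $\Omega_R$, real at
real points, such that $v(\xi,\eta)$ and
$\sigma v(\widehat\xi,\widehat\eta)$ lie in the same leaf of
$\widetilde\HH_0$. Uniformly on $\Omega_R$ as $R\to\infty$,
\begin{equation}\label{eq:step}
 \widehat\xi=\eta+\log\xi-1+o(1),\qquad\widehat\eta=\log\xi+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider the solution $u_j=e^{v_j}$ of \eqref{eq:H} starting at
$(v_j)=(0,0,-\xi,-\eta)$. With $x=v_3$ as independent variable,
\[
 \frac{du_2}{dx}=u_1,\qquad\frac{dv_4}{dx}=\frac{e^x}{u_2},
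 \qquad\frac{dv_1}{dx}=\frac{u_4}{u_2}.
\]
Put $k=\re\xi$. We continue the solution along the segments joining
$-\xi$ to points of the rectangle
\[
 -k\leq\re x\leq\log k+1,\qquad|\im x|\leq12.
\]
On this rectangle, $|1+x+\xi|\geq\max\{1,|x+\xi|\}$. As long as
$|u_1-1|\leq\frac12$, integration gives
$|u_2|\geq\frac12|1+x+\xi|$. Along such a segment,
\[
 \int\frac{|e^x|}{|u_2|}\,|dx|\leq C,\qquad
 \int\frac{|dx|}{|u_2|}\leq C\log k,
\]
with an absolute constant $C$. For the first bound, note that both the
maximum and the integral of $e^y/(1+y+k)$ on $[-k,\log k+1]$ are bounded
independently of $k$. Hence $|u_4|\leq e^Ce^{-\re\eta}$ and
\[
 |v_1|=O(e^{-\re\eta}\log k)=O(e^{-\re\eta}\re\eta)=o(1).
\]
The assumed bound on $u_1$ therefore never fails. The solution is
holomorphic on the rectangle, where
\[
 v_1=o(1),\qquad v_2=\log(1+x+\xi)+o(1).
\]

On the disc $|x-\log k|\leq1$, we have $v_2=\log k+o(1)$. By Rouch\'e's
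theorem, $x=v_2(x)$ has exactly one solution $x_*$ in this disc, and
$x_*=\log\xi+o(1)$. It depends holomorphically on $(\xi,\eta)$ and is
real for real data.

To evaluate $v_4(x_*)$, integrate along the polygon with vertices
$-\xi,-k,-\sqrt k,\log k,x_*$. The first two sides contribute $o(1)$. On
the remaining sides, $u_2=k(1+o(1))$. Thus
\[
 v_4(x_*)=-\eta+e^{x_*}/k+o(1)=-\eta+1+o(1).
\]
Take $\widehat\xi=x_*-v_4(x_*)$ and $\widehat\eta=x_*-v_1(x_*)$.
\end{proof}

We measure the distance from the real locus by
$\Delta(\xi,\eta)=\max\{|\im\xi|,2|\im\eta|\}$.

\begin{lemma}\label{lem:align}
There is $R_1$ with the following property. If $(\xi,\eta)$ is
admissible, $\re\eta\geq R_1$ and $\Delta(\xi,\eta)\leq3\pi$, then the
leaf of $\widetilde\HH_0$ through each cyclic shift of $v(\xi,\eta)$
meets $\Pi$.
\end{lemma}

\begin{proof}
Fix $R\geq100$ so that both errors in \eqref{eq:step} are at most
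$1/100$ on $\Omega_R$. Suppose that $(\xi,\eta)$ is admissible, with
$\re\eta\geq R+2$ and $\Delta=\Delta(\xi,\eta)\leq3\pi$. The unit
polydiscs centred on the segment from $(\re\xi,\re\eta)$ to $(\xi,\eta)$
lie in $\Omega_R$. By Cauchy's estimates, the first derivatives of the
errors are at most $1/100$ on this segment. The errors are real at its
first endpoint, and $|\im\log\xi|\leq\Delta/100$. Therefore
\[
 |\im\widehat\eta|\leq\frac{\Delta}{40},\qquad
 |\im\widehat\xi|\leq\frac\Delta2+\frac\Delta{40},\qquad
 \Delta(\widehat\xi,\widehat\eta)\leq\frac35\Delta.
\]
For the real parts, \eqref{eq:step} gives
\[
 |\re\widehat\eta-\log\re\xi|\leq\frac1{10},\qquad
 \re\widehat\eta\leq\re\widehat\xi\leq\re\eta+\re\widehat\eta
 \leq2\re\xi\leq e^{2\re\widehat\eta}.
\]
In particular, the new pair is admissible.

Iterate, obtaining pairs $(\xi_m,\eta_m)$, for as long as
$y_m=\re\eta_m\geq R+2$. We have
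\[
 y_{m+1}\geq\log y_m-1,\qquad
 y_{m+2}\leq\log(y_m+y_{m+1})+1\leq\frac{y_m+y_{m+1}}4.
\]
The second inequality forces the iteration to stop, say at step $M$. The
first shows that $M\to\infty$ as $y_0\to\infty$. At the last step,
\[
 1\leq\re\eta_M\leq\re\xi_M\leq e^{2R+4},\qquad
 \Delta(\xi_M,\eta_M)\leq3\pi(3/5)^M.
\]
Thus, when $y_0$ is large, the leaf comes arbitrarily close to the
compact set
\[
 \bigl\{\sigma^kv(a,b):k\in\Z/4\Z,\ 1\leq b\leq a\leq e^{2R+4}\bigr\}
 \subset E_\R.
\]
This set avoids $\{X=Y=0\}$. By Proposition~\ref{prop:petal}(2), it lies
in the open set of points whose leaves meet $\Pi$.
\end{proof}

\subsection{Holonomy around a line}

A point for which $\re\xi$ is too large can be made admissible by
winding around the line $\{u_3=u_4=0\}$.

\begin{lemma}\label{lem:wind}
If $\re\eta$ is sufficiently large and $\re\xi>e^{2\re\eta}$, the leaf
of $\HH_0$ through $\exp v(\xi,\eta)$ contains a point
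$\exp v(\xi^*,\eta^*)$ with $(\xi^*,\eta^*)$ admissible and
$\re\eta^*\geq\re\eta$.
\end{lemma}

\begin{proof}
With $x_2=e^\tau$, equation \eqref{eq:chart} becomes
\[
 \frac{d\log x_3}{d\tau}=\frac{e^\tau-x_4}{1-x_4},\qquad
 \frac{d\log x_4}{d\tau}=\frac{x_3-x_4}{1-x_4}.
\]
Integrate from $\tau=0$ to $\tau=\pm2\pi\ii$, starting at a small point
$(x_3,x_4)=(a,b)$ with $ab\ne0$. The endpoint $(a_1,b_1)$ satisfies
\begin{equation}\label{eq:holonomy}
 a_1=a(1+O(|b|)),\qquad
 \frac1{b_1}=\frac1b\pm2\pi\ii+O(|a/b|+|b|).
\end{equation}
Take $a=e^{-\xi}$ and $b=e^{-\eta}$, and choose the sign so that
$\pm\im(1/b)\geq0$. Put $k=\lceil\re\xi\rceil$, so that $k>|b|^{-2}$.
We claim that the iterates satisfy, for $0\leq m\leq k$,
\[
 \tfrac12\max\{|b|^{-1},2\pi m\}\leq|b_m|^{-1}\leq9k,\qquad
 \bigl|\log|a_m/a|\bigr|\leq C\log k.
\]
Indeed, these bounds imply $|a_m/b_m|\leq9k^{C+1}e^{1-k}$ and
$|b_m|\leq2|b|$. If they hold before step $m$, each error in the second
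formula of \eqref{eq:holonomy} is consequently at most one. Then $1/b_m$
lies within distance $m$ of $1/b\pm2\pi\ii m$, which gives the bounds on
$b_m$. Summing the first formula gives the bound on $a_m$.

At step $k$, we have $\pi k\leq|b_k|^{-1}\leq9k$ and
$\log|a_k|^{-1}=k+O(\log k)$. This is the required point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entry}]
The set $A$ contains a cyclic shift of a curve \eqref{eq:boundary}. If
$\gamma=0$, that curve passes through $[1:1:0:0]$. If $\gamma\ne0$, the
equation $\gamma e^x=x$ has solutions tending to infinity, so the curve
accumulates at $[0:1:1:0]$. In either case, $A$ contains a cyclic shift
of $[1:1:0:0]$.

Approximate this point by points of $A\cap T$, and move them along
plaques to the transversal. We obtain points
$\exp\sigma^kv(\xi,\eta)\in A$ with $\re\xi$ and $\re\eta$ both
arbitrarily large. We may always take $|\im\xi|,|\im\eta|\leq\pi$.

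If $\re\xi<\re\eta$, Lemma~\ref{lem:step} replaces such a point by one
with $\re\xi\geq\re\eta$, both real parts still being large. If
$\re\xi>e^{2\re\eta}$, apply Lemma~\ref{lem:wind}. We may therefore
assume that $(\xi,\eta)$ is admissible and $\re\eta\geq R_1$.
Lemma~\ref{lem:align} now applies to both $(\xi,\eta)$ and
$(\xi-2\pi\ii,\eta)$. The corresponding points of $E$ differ by
$2\pi\ii e_{3+k}$.
\end{proof}

\section{Limits of leaves as the degree grows}

We next verify the hypothesis of Proposition~\ref{prop:entry} for a limit
of leaves of $\HH_\eps$. We must first show that the limit meets $T$.

\subsection{Escape from the coordinate planes}

Put
\[
 F([u])=\frac{|u_1u_2u_3u_4|}{\|u\|^4},\qquad\|u\|=\max_j|u_j|.
\]
The product of the coordinates is also the function used to prove
permanence of the real hypercycle \cite[Chapter~12]{HS}.

\begin{lemma}\label{lem:permanence}
There is $c>0$ such that $\sup_LF\geq c$ for every sufficiently small
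$\eps\geq0$ and every leaf $L$ of $\HH_\eps$.
\end{lemma}

\begin{proof}
Along a solution of \eqref{eq:H}, the function $F$ is multiplied by
\[
 \Gamma_\eps(u(0),t)=\frac{\|u(0)\|^4}{\|u(t)\|^4}
 \exp\Bigl((1-\eps)\re\int_0^t\sum_ju_j\Bigr).
\]
This factor is also defined and continuous for initial points above
$\partial T$. We claim that $\Gamma_0(u,\cdot)$ is unbounded for all
$[u]\in\partial T$ other than $[1:0:-1:0]$ and $[0:1:0:-1]$. At a
stationary point this holds because $\sum u_j\ne0$. On the curve
\eqref{eq:boundary},
\[
 \int\sum_ju_j\,dt=\log x+x+\gamma\int\frac{e^x}{x}\,dx.
\]
If $\gamma=0$, let $x\to+\infty$. Otherwise, let $\re x\to+\infty$ on a
horizontal line where $\gamma e^x>0$. The real part of the last term is
then asymptotic to $|\gamma e^x|/\re x$, whereas $\log\|u\|=O(\re x)$.
The claim follows.

In the chart $u_1=1$, choose a small polydisc $U$ about $[1:0:-1:0]$ on
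whose closure
\[
 \tfrac12|x_2x_3x_4|\leq F\leq|x_2x_3x_4|.
\]
We may assume that $U$ and $\sigma U$ have disjoint closures. At each
point of the compact set $\partial T\setminus(U\cup\sigma U)$, choose a
time for which $\Gamma_0>3$. Continuous dependence and a finite covering
give $c>0$ with the following property for small $\eps$. From every
point of $T\setminus(U\cup\sigma U)$ where $F<c$, one can more than
triple $F$ by moving in its leaf.

Suppose that $\mu=\max_{\overline L}F<c$. The maximum is positive, so it
must be attained in $U\cup\sigma U$. By symmetry, assume that it is
attained in $U$. Lemma~\ref{lem:max}, applied to $x_2x_3x_4$, gives a
point of $\overline L\cap\partial U\cap T$ where $\mu/2\leq F\leq\mu$.
Tripling $F$ from that point contradicts the definition of $\mu$.
\end{proof}

For the rest of this section, fix positive numbers $\eps_n\to0$ and
leaves $L_n\not\subset\ell$ of $\HH_{\eps_n}$. Assume that
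$\overline{L_n}$ converges to $K$ in the Hausdorff metric, and put
\[
 A=\overline{K\cap T}.
\]
Then $A$ is $H_0$-invariant and $A\cap T=K\cap T$.

\begin{lemma}\label{lem:offline}
The set $A\cap T$ contains a point outside $\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:permanence}, there are points $P_n\in L_n$ converging
to some $P\in T$. We need only consider $P\in\ell$. Put $w=\tanh(Z/4)$.
Near the origin, \eqref{eq:XYZ} gives
\[
 w'=-(1+\eps)w+O(s^2),\qquad
 \zeta_\pm'=(-\eps\pm\ii)\zeta_\pm+O\bigl(s(|w|+s)\bigr).
\]
Fix a small $r>0$. After transport along a path in $\ell$, we may assume
that $P$ lies in this coordinate neighbourhood and $|w(P)|<r$. The pair
$(\zeta_+,\zeta_-)$ at $P_n$ is nonzero and tends to zero.

Suppose that $|\zeta_+|\geq|\zeta_-|$ at $P_n$, and follow the solution
in the time direction $-\ii$. As long as $|w|\leq2r$ and
$|\zeta_+|\leq r$, this inequality persists and $\log|\zeta_+|$ increases
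at rate at least $1/2$. The linear term in the equation for $w$ is a
rotation, so $|w|$ changes by only $O(r^2)$. The solution therefore
reaches
\[
 \{|\zeta_-|\leq|\zeta_+|=r,\ |w|\leq2r\},
\]
a compact subset of $T\setminus\ell$. If $|\zeta_-|>|\zeta_+|$, use the
direction $\ii$ instead. A limit of the endpoints proves the lemma.
\end{proof}

\subsection{Accumulation at a moving point}

\begin{proposition}\label{prop:moving}
The set $A$ contains a moving point of $\partial T$.
\end{proposition}

\begin{proof}
Suppose that all points of $A\cap\partial T$ are stationary. We restrict
their position in three steps and reach a contradiction in the fourth.
Each of the first three steps also applies after a cyclic shift.

\smallskip
\emph{Step 1: $A$ contains no coordinate vertex.}
Work in the chart \eqref{eq:chart}, with $\eps=0$. The only stationary
point with $x_3=0$ is the origin. Compactness gives numbers
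$1>\kappa_1>\kappa_2>\cdots>0$ such that
\[
 |x_2|,|x_4|\leq\frac1{4m}\quad\text{on}\quad
 A\cap\{|x_2|,|x_4|\leq1,\ |x_3|\leq\kappa_m\}.
\]
Put $f_m=x_2/x_3^m$. At points of this set lying in $T$, the real flow
satisfies
\[
 (\log|x_2|)'\geq\tfrac34,\qquad
 (\log|f_m|)'=\re\bigl(1-x_4-m(x_2-x_4)\bigr)\geq\tfrac14.
\]
The orbit must therefore reach $|x_3|=\kappa_m$, and $|f_m|$ increases
until it does. With $U=\{|x_2|,|x_4|<1,\ |x_3|<\kappa_1\}$, it follows
that
\[
 |f_m|\leq\kappa_m^{-m}\quad\text{on }A\cap\overline U\cap T.
\]
Along a sequence in this set approaching $\partial T$, we have
$x_2\to0$. Together with the boundedness of $f_{m+1}$, this gives
$f_m\to0$. Also, $A\cap\partial U\subset\{|x_3|=\kappa_1\}$.
Lemma~\ref{lem:max} thus yields
\[
 |x_2|\leq(|x_3|/\kappa_1)^m\quad\text{on }A\cap U\cap T
\]
for all $m$. Hence $A\cap U\cap T$ is empty, and the origin is not in
$A$.

\smallskip
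\emph{Step 2: if $[1:0:r:0]\in A$, then $r$ is real and positive.}
We know that $r\ne0$. If $r$ is not positive, choose $\theta\in\C$ with
$\re\theta>0>\re(\theta r)$. Take points of $A\cap T$ tending to
$[1:0:r:0]$, and follow \eqref{eq:chart} in the time direction $\theta$
until $|x_2|$ equals a small fixed $\delta$. During this motion $|x_2|$
grows exponentially and $|x_4|$ decays exponentially, so $x_3$ changes by
$O(\delta)$. A limit of the endpoints has $x_4=0$ and $|x_2|=\delta$.
It is a moving point of $A$, a contradiction.

\smallskip
\emph{Step 3: in fact $r=1$.}
We begin with a construction valid for any $r>0$. Consider solutions of
\eqref{eq:chart}, with $\eps=0$, starting near
$(x_2,x_3,x_4)=(0,r,0)$. They are defined on the sector
$|\arg(-t)|\leq\pi/4$. Along its rays, $x_2$ and $x_4$ decay
exponentially at a uniform rate. Hence
\[
 I=\lim_{t\to-\infty}x_3(t)
\]
is a holomorphic first integral, and $I=x_3+O(|x_2|+|x_4|)$. By Step~2,
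$I$ is real on $A$.

Choose small numbers $0<\delta\ll\delta'$, and put
\[
 \Sigma=\{|x_2|^2+|x_4|^2=\delta^2,\ |x_3-r|\leq\delta'\}.
\]
We arrange that $|I-x_3|\leq\delta'/10$ whenever
$|x_2|,|x_4|\leq\delta$ and $|x_3-r|\leq\delta'$. The set $\Sigma$
contains no stationary point, so $A\cap\Sigma$ is a compact subset of
$T$. The positive real orbit of any point of $T$ sufficiently close to
$(0,r,0)$ crosses $\Sigma$ transversely. In particular, there is
$P\in A\cap\Sigma$ with $|I(P)-r|<\delta'/10$. Transversality also gives
points $P_n\in L_n\cap\Sigma$ converging to $P$.

Now suppose that $r\ne1$. Along the field \eqref{eq:chart} with small
$\eps>0$, we have on $\Sigma$
\begin{align*}
 I'&=\eps\sum_{j=2}^4x_j(1-x_j)\frac{\partial I}{\partial x_j}
    =\eps\bigl(r(1-r)+O(\delta')\bigr),\\
 g&:=\overline{x_2}\,x_2'+\overline{x_4}\,x_4'
    =|x_2|^2+r|x_4|^2+O\bigl((\delta'+\eps)\delta^2\bigr).
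\end{align*}
Multiplication of the field by
$\ii\overline g/|g|=\ii+O(\delta'+\eps)$ gives a real field preserving
$|x_2|^2+|x_4|^2$. Along it, $I$ moves at nonzero speed in an almost
imaginary direction. Follow this field from $P_n$, with $\eps=\eps_n$,
until $|I-I(P_n)|=\delta'/2$. The resulting arc lies in $L_n\cap\Sigma$,
and $\im I$ changes along it by at least $\delta'/4$.

A subsequence of these arcs converges to a connected compact set
$\mathcal C\subset K\cap\Sigma$ containing $P$. The set
$\mathcal C\cap T=\mathcal C\cap A$ is nonempty, open and closed in
$\mathcal C$. Hence $\mathcal C\subset A$. But $I$ is not real everywhere
on $\mathcal C$. This contradiction proves that $r=1$.

\smallskip
\emph{Step 4: conclusion.}
We have shown that $A\cap\partial T\subset\{b,\sigma b\}$, where
$b=[1:0:1:0]$. Put $\varphi=\log|u_2/u_4|$. This function is harmonic on
the leaves of $\HH_0$. If it is constant on a leaf, then $u_2/u_4$ is
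constant, and \eqref{eq:H} gives $u_1=u_3$. Differentiating again gives
$u_2=u_4$. Thus
\begin{equation}\label{eq:constant}
 \text{a leaf on which $\varphi$ is constant lies in $\ell$, and
 $\varphi=0$ on it.}
\end{equation}

Use $I$ and $\Sigma$ from Step~3 with $r=1$, and let $\Phi_t$ be the flow
of \eqref{eq:chart} for $\eps=0$. On $A$ we now have $I=1$, so
\[
 \bigl(\log(x_2/x_4)\bigr)'=1-x_3=O(|x_2|+|x_4|).
\]
Consequently, uniformly for $P\in A\cap\Sigma$ and $t'\geq t\geq0$,
\begin{equation}\label{eq:tail}
 |\varphi(\Phi_{-t}P)-\varphi(\Phi_{-t'}P)|\leq Ce^{-t/2}.
\end{equation}
Every point of $A\cap T$ near $b$ lies on one of these orbits. Hence
$\varphi$ is bounded on $A\cap T$ near $b$. It tends to zero at
$\sigma b$, so it is bounded on all of $A\cap T$.

Suppose that $\mu=\sup_{A\cap T}\varphi>0$, and take a convergent
maximising sequence. Its limit is neither $\one$ nor $\sigma b$. By the
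maximum principle and \eqref{eq:constant}, it is not a regular point of
$T$. The limit is therefore $b$. After extraction, the sequence has the
form $\Phi_{-t_k}P_k$, with $t_k\to\infty$ and $P_k\to P$ in
$A\cap\Sigma$. Passing to the limit in \eqref{eq:tail} gives
\[
 0\leq\mu-\varphi(\Phi_{-t}P)\leq Ce^{-t/2}\qquad(t\geq0).
\]
The middle expression is a nonnegative harmonic function on
$|\arg t|<\pi/4$. Unless it vanishes identically, Harnack's inequality
bounds it below by $ct^{-M}$ for real $t\geq1$, with $c,M>0$. It must
therefore vanish identically, contrary to \eqref{eq:constant}.

The same argument applies to $-\varphi$. Thus $\varphi=0$ on $A\cap T$,
and \eqref{eq:constant} gives $A\cap T\subset\ell$. This contradicts
Lemma~\ref{lem:offline}.
\end{proof}

\section{The singularities in a leaf closure}\label{sec:count}

The preceding sections give an entry statement which is uniform over all
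leaves.

\begin{proposition}\label{prop:uniform}
There is $\eps_0\in(0,\eps_1]$ with the following property. If
$0<\eps\leq\eps_0$ and $L\not\subset\ell$ is a leaf of $\HH_\eps$, there
are a leaf $\widetilde L\subset E$ above $L$ and an index $j$ such that
$\widetilde L$ and $\widetilde L+2\pi\ii e_j$ both meet $\Pi$.
\end{proposition}

\begin{proof}
Otherwise, choose counterexamples $L_n$ with $\eps_n\to0$, and extract a
Hausdorff limit $K$ of their closures.
Propositions~\ref{prop:moving} and \ref{prop:entry} give $v\in E$, with
$\exp v\in K$, and two paths in leaves of $\widetilde\HH_0$ leading from
$v$ and $v+2\pi\ii e_j$ into $\Pi$. Choose $v_n\to v$ with
$\exp v_n\in L_n$. Both paths are compact and $\Pi$ is open. For large
$n$, they therefore deform to paths in leaves of
$\widetilde\HH_{\eps_n}$ leading from $v_n$ and $v_n+2\pi\ii e_j$ into
$\Pi$. This contradicts the choice of $L_n$.
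\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=1/d\leq\eps_0$. For $p\in G$, put $\Pi_p=p\cdot q(\Pi)$. By
Lemma~\ref{lem:cover} and Proposition~\ref{prop:uniform}, every regular
leaf $L$ of $\J_d$ outside the lines $D_\alpha$ satisfies
\begin{equation}\label{eq:two}
 L\cap\Pi_p\ne\varnothing\quad\text{and}\quad
 L\cap\Pi_{pg}\ne\varnothing
\end{equation}
for some $p\in G$ and some generator $g$ of $G$.

The eigenvalues \eqref{eq:eigen} lie in an open half-plane. The
Poincar\'e--Dulac theorem \cite[Section~5]{IY} states that a germ with
such a spectrum is holomorphically conjugate to a polynomial field whose
nonlinear terms are all resonant. Comparison of real parts excludes
resonances for $\lambda_\pm$. The only possible resonance for $\lambda_0$
is $\lambda_0=m(\lambda_++\lambda_-)$. Thus there are coordinates
$(y_+,y_-,y_0)$, tangent to $(\zeta_+,\zeta_-,Z)$,in which \eqref{eq:XYZ} reads
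\[
 y_\pm'=\lambda_\pm y_\pm,\qquad y_0'=\lambda_0y_0+c(y_+y_-)^m,
\]
with $c=0$ in the nonresonant case. In both cases,
$y_0(t)=(a+bt)e^{\lambda_0t}$ for constants $a,b$.

Let $S$ be the leaf of $\J_d$ containing the image under $q$ of the
punctured $y_+$-axis, and put $S_p=p\cdot S$. Then $p\in\overline{S_p}$,
and $S_p$ lies in none of the lines $D_\alpha$. We claim that
\begin{equation}\label{eq:separatrix}
 L\cap\Pi_p\ne\varnothing\quad\Longrightarrow\quad
 S_p\subset\overline L.
\end{equation}
By symmetry, take $p=\one$. Proposition~\ref{prop:petal}(1) supplies
points of $L$ arbitrarily near the singularity with
$y_+=\zeta_++O(|\zeta_+|^2)\ne0$. For $\theta=1-\ii\eps$,
\[
 \re(\theta\lambda_+)=0,\qquad\re(\theta\lambda_-)=-2\eps,
 \qquad\re(\theta\lambda_0)=-(1+\eps).
\]
Starting sufficiently near the singularity, the orbit in the time
direction $\theta$ stays in the coordinate neighbourhood. It accumulates
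on a circle in the punctured $y_+$-axis. The regular part of a leaf
closure is a union of leaves, so \eqref{eq:separatrix} follows.

Apply \eqref{eq:two} to $S$ itself. It meets $\Pi_\gamma$ and
$\Pi_{\gamma g}$, where $\gamma\in G$ and $g$ generates $G$. By
\eqref{eq:separatrix} and symmetry,
\[
 S_{p\gamma}\cup S_{p\gamma g}\subset\overline{S_p}\qquad(p\in G).
\]
Now let $L$ be any regular leaf outside the lines. The set
$\{p\in G:S_p\subset\overline L\}$ is nonempty and is preserved by
multiplication by $\gamma$ and $\gamma g$. These elements generate the
finite group $G$, so the set is all of $G$. In particular,
$\overline S\subset\overline L$. Taking $L=S$ gives
$G\subset\overline S$. Since each $D_\alpha$ also contains a singularity,
there is no exceptional minimal set.
\end{proof}

\section{Nearby foliations}

Finite paths into an attracting neighbourhood of a singularity survive
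perturbation; this is the argument of \cite[Theorem~1]{CR} for surfaces.
Near the invariant lines, we also use the hyperbolicity of their
holonomy.

\begin{proof}[Proof of Corollary~\ref{cor:open}]
The singularities of $\J_d$ are nondegenerate. Those of a nearby
foliation $\mathcal F$ are therefore their continuations
$p(\mathcal F)$, $p\in G$. By \eqref{eq:eigen}, we can choose disjoint
small open balls $B_p$ on which a generator of $\mathcal F$ has a
contracting real flow, for all $\mathcal F$ near $\J_d$. Positive orbits
in $B_p$ converge to $p(\mathcal F)$, and nonconstant negative orbits
leave $B_p$. Thus a leaf meeting $B_p$ accumulates at $p(\mathcal F)$,
and every regular leaf meets the compact set
$Q=\PP^3\setminus\bigcup_pB_p$.

By Theorem~\ref{thm:main}, a point outside the lines $D_\alpha$ is joined
to every $B_p$ by a path in its leaf. These paths persist for nearby
points and nearby foliations. Hence, given a compact set disjoint from
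the lines, all leaves meeting it accumulate at all singularities when
$\mathcal F$ is sufficiently close to $\J_d$. A regular point of
$D_\alpha$ is similarly joined to at least one ball. A finite covering of
$Q$ now excludes exceptional minimal sets for all nearby foliations.

For each $\alpha$, choose a small transversal at a regular point of
$D_\alpha$, meeting the lines only at that point. The holonomy of a loop
in $D_\alpha$ around one singularity has multipliers
$\exp(2\pi\ii\lambda_\pm/\lambda_0)$. Their moduli are
$e^{\pm2\pi/(1+\eps)}$, so the fixed point is hyperbolic. There is
consequently a closed ball $\tau_\alpha$ in the transversal such that,
for every nearby $\mathcal F$, exactly one point of $\tau_\alpha$ has its
full holonomy orbit in $\tau_\alpha$. Every other point is carried to a
fixed compact subset of the transversal disjoint from the lines. Its leaf
therefore accumulates at all singularities.

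Near each point of $Q\cap D_\alpha$, holonomy along a fixed path in
$D_\alpha$ defines a submersion into the interior of $\tau_\alpha$, with
plaques as fibres. Choose finitely many such neighbourhoods covering
$Q\cap\bigcup_\alpha D_\alpha$. The rest of $Q$ is a compact set disjoint
from the lines. Take $\mathcal V_d$ small enough for all the preceding
statements to apply.

Let $L$ be a regular leaf of $\mathcal F\in\mathcal V_d$ whose closure
omits a singularity. The same holds for every leaf in $\overline L$. Thus
$\overline L\cap Q$ is covered by the chosen neighbourhoods, and in each
of them $\overline L$ lies in a single fibre. Since every leaf meets $Q$,
transport by holonomy shows that
$\overline L\setminus\Sing(\mathcal F)$ is a closed complex curve in the
regular locus. By the theorems of Remmert--Stein and Chow, $\overline L$
is algebraic.
\end{proof}

\begin{thebibliography}{99}

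\bibitem{AD} A.~Alvarez and B.~Deroin,
\emph{Stabilit\'e structurelle du feuilletage de Jouanolou de degr\'e 2},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{141} (2025).

\bibitem{CF} C.~Camacho and L.~H.~de Figueiredo,
\emph{The dynamics of the Jouanolou foliation on the complex projective
2-space}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 757--766.

\bibitem{CLS} C.~Camacho, A.~Lins Neto and P.~Sad,
\emph{Minimal sets of foliations on complex projective spaces},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{68} (1988), 187--203.

\bibitem{CR} M.~Corr\^ea and F.~Reis,
\emph{Singularities in leaf closures on complex surfaces},
arXiv:2611.12402.

\bibitem{DS} T.-C.~Dinh and N.~Sibony,
\emph{Some open problems on holomorphic foliation theory},
arXiv:1807.05640.

\bibitem{G1} S.~Gehlawat,
\emph{Structural stability of the Jouanolou foliations in every degree},
arXiv:2609.35597.

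\bibitem{G2} S.~Gehlawat,
\emph{The Fatou--Julia decomposition of potential-compatible foliations
in $\PP^2$}, arXiv:2612.26468.

\bibitem{HMS} J.~Hofbauer, J.~Mallet-Paret and H.~L.~Smith,
\emph{Stable periodic solutions for the hypercycle system},
J. Dynam. Differential Equations \textbf{3} (1991), 423--436.

\bibitem{HS} J.~Hofbauer and K.~Sigmund,
\emph{Evolutionary games and population dynamics},
Cambridge University Press, 1998.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko,
\emph{Lectures on analytic differential equations},
Graduate Studies in Mathematics, vol.~86, American Mathematical Society,
2008.

\bibitem{Jouanolou} J.-P.~Jouanolou,
\emph{\'Equations de Pfaff alg\'ebriques},
Lecture Notes in Mathematics, vol.~708, Springer, 1979.

\bibitem{LS} A.~Lins Neto and M.~G.~Soares,
\emph{Algebraic solutions of one-dimensional foliations},
J. Differential Geom. \textbf{43} (1996), 652--673.

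\bibitem{LR} F.~Loray and J.~C.~Rebelo,
\emph{Minimal, rigid foliations by curves on $\mathbb{CP}^n$},
J. Eur. Math. Soc. \textbf{5} (2003), 147--201.

\bibitem{MMNS} A.~J.~Maciejewski, J.~Moulin Ollagnier, A.~Nowicki and
J.-M.~Strelcyn, \emph{Around Jouanolou non-integrability theorem},
Indag. Math. (N.S.) \textbf{11} (2000), 239--254.

\bibitem{SSW} P.~Schuster, K.~Sigmund and R.~Wolff,
\emph{Dynamical systems under constant organization.~I},
Bull. Math. Biol. \textbf{40} (1978), 743--769.

\end{thebibliography}

\end{document}
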